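\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TC}{\mathit{TC}}
\newcommand{\coTC}{\overline{\mathit{TC}}}
\newcommand{\HTC}{\mathsf{HTC}}
\newcommand{\PDL}{\mathrm{PDL}}
\newcommand{\IPDL}{\mathrm{IPDL}^+}
\newcommand{\sq}{\mathbf S}
\newcommand{\tq}{\mathbf T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\Ls}{\mathcal L}
\newcommand{\Ss}{\mathcal S}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\bx}{\vec x}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\red}{\rightsquigarrow}
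\newcommand{\res}{{\upharpoonright}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\edge}{\mathsf{edge}\,}
\newcommand{\deny}{\mathsf{deny}\,}
\newcommand{\settle}{\mathsf{settle}\,}
\newcommand{\drop}{\mathsf{drop}\,}
\newcommand{\rl}[3]{{\scriptstyle #1}\,\frac{#2}{#3}}

\title{Cyclic Proofs, Intersection, and Guarded Negation\\ in Transitive Closure Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das and Girlando showed that their cyclic hypersequent system $\HTC$ for Transitive Closure Logic is cut-free complete for Propositional Dynamic Logic ($\PDL$). We prove that the same system is cut-free complete for identity-free $\PDL$ with \emph{intersection}. Cut-free completeness fails, however, in the presence of converse, or of intersection together with identity, and $\HTC$ does not admit cut. We then show that \emph{analytic} cuts repair these failures. They make the system complete for all guarded negation formulas with parameter-free transitive closures, and so for $\PDL$ with intersection, converse and tests.
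\end{abstract}

\section{Introduction}

\emph{Transitive Closure Logic} (TCL) adds reachability to first-order logic: from a definable binary relation one may form its transitive closure. Its validities are not recursively enumerable, so an effective proof system for TCL must be judged by the fragments for which it is complete.

Cohen and Rowe gave a cyclic sequent calculus for TCL \cite{CR}. Das and Girlando showed that, without cut, it misses some validities of $\PDL$, and introduced a cut-free hypersequent system $\HTC$ that proves them all \cite{DG,DGj}. Their main completeness theorem concerns the identity-free logic $\PDL^+$, and extends to tests once equality rules are added.

Much larger fragments of TCL are decidable. These include $\PDL$ with intersection and converse (ICPDL) \cite{GLL}, unary negation logic with transitive closure (UNTC) \cite{FF}, and its guarded negation extension \cite{BBV,FFN}. Their proof theory is less developed. Converse $\PDL$ has a complete cyclic system with analytic cut \cite{KTV}. For intersection there are Hilbert systems with non-standard rules \cite{BV,BKL} and an axiomatisation of identity-free Kleene lattices \cite{DP}, and Docherty and Rowe single it out as a difficult case for cyclic proofs \cite{DR}. We know of no earlier cyclic system, cut-free or analytic, that is complete for a dynamic logic with both intersection and iteration.

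Our first main result is that $\HTC$, unchanged, is cut-free complete for $\PDL^+$ with intersection (Thm.~\ref{thm:ipdl}). With no modal calculus to simulate, we build countermodels from unprovable hypersequents, in the manner of Kozen and Parikh \cite{KP}. Cedents serve as partial derivatives of programs. The terms describing them are a variant of Nakamura's labelled terms \cite{Nak}, and are related to the Petri automata of Brunet and Pous \cite{BP}.

One would like cut-free completeness for all of ICPDL, but this is false. It fails for converse alone, and for intersection combined with identity (Thm.~\ref{thm:incomplete}). Thus we determine exactly which combinations of tests, intersection and converse the cut-free system handles, and we show that it does not admit cut (Cor.~\ref{cor:class}). Cut-elimination was already known to fail for cyclic \emph{sequent} calculi \cite{DG,OBT}.

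Our second main result is that cuts on subformulas suffice for the whole guarded negation fragment, with parameter-free transitive closures (Thm.~\ref{thm:gn}). This fragment contains ICPDL, UNTC and the inequations of the positive calculus of relations with transitive closure. The proof uses no automata. It combines a Feferman--Vaught style amalgamation argument with Robinson's existentially closed models, of which we show that they realise finitely many existential types in each arity. Such finiteness is familiar from the study of universal graphs \cite{CSS}.

\section{Preliminaries}

Sections~\ref{sec:tcl} and~\ref{sec:htc} recall the setting of \cite{DG}. We follow the full (arXiv) version of that paper.

\subsection{Transitive Closure Logic and dynamic logics}\label{sec:tcl}

The \emph{atoms} are $p(t)$, $a(s,t)$ and $s=t$, for first-order terms $s,t$. Formulas are built from atoms and their complements by $\wedge,\vee,\exists,\forall$ and the operators $\TC(\lambda x,y.B)(s,t)$ and $\coTC(\lambda x,y.B)(s,t)$. We usually omit $\lambda x,y$. The formula $\TC(B)(s,t)$ holds if a nonempty finite $B$-path leads from $s$ to $t$. The complement $\bar A$ is defined by De Morgan duality, with $\coTC(\bar B)(s,t)$ the negation of $\TC(B)(s,t)$. We write $\models A$ for validity.

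Modal formulas and programs are identified with their \emph{standard translations}. These commute with the Boolean connectives, and otherwise:
\begin{align*}
(\dia\alpha A)(x)&:=\exists y(\alpha(x,y)\wedge A(y)) & ([\alpha]A)(x)&:=\forall y(\bar\alpha(x,y)\vee A(y))\\
(\alpha\cup\beta)(x,y)&:=\alpha(x,y)\vee\beta(x,y) & (\alpha;\beta)(x,y)&:=\exists z(\alpha(x,z)\wedge\beta(z,y))\\
(\alpha\cap\beta)(x,y)&:=\alpha(x,y)\wedge\beta(x,y) & \alpha^+(x,y)&:=\TC(\alpha)(x,y)\\
(A?)(x,y)&:=x=y\wedge A(x) & \alpha^-(x,y)&:=\alpha(y,x)
\end{align*}
The logic $\PDL^+$ has the formulas $p,\bar p,A\wedge B,A\vee B,\dia\alpha A,[\alpha]A$, with programs built from relation symbols by $;$, $\cup$ and ${}^+$. ICPDL allows all the constructs above. The \emph{identity} program is $\varepsilon:=(p\vee\bar p)?$.

\subsection{The Das--Girlando system}\label{sec:htc}

A \emph{cedent} $\{\Gamma\}^{\bx}$ consists of a finite set $\Gamma$ of formulas and a finite \emph{annotation} $\bx\supseteq\fv(\Gamma)$. It is read as $\exists\bx\bigwedge\Gamma$, and taken up to renaming of bound and annotated variables. A \emph{hypersequent} is a finite set of cedents, read disjunctively. A closed formula $A$ also stands for $\{A\}^\varnothing$.

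\begin{figure}[t]
\small
\begin{gather*}
\rl{\mathsf{init}}{}{\{\}^\varnothing}\qquad
\rl{\mathsf{wk}}{\sq}{\sq,\sq'}\qquad
\rl{\sigma}{\sq}{\sigma(\sq)}\qquad
\rl{\cup}{\sq,\{\Gamma\}^{\bx}\quad\sq,\{\Delta\}^{\vec y}}{\sq,\{\Gamma,\Delta\}^{\bx,\vec y}}\\[1ex]
\rl{\mathsf{id}}{\sq,\{\Gamma\}^{\bx}}{\sq,\{\Gamma,A\}^{\bx},\{\bar A\}^\varnothing}\qquad
\rl{\wedge}{\sq,\{\Gamma,A,B\}^{\bx}}{\sq,\{\Gamma,A\wedge B\}^{\bx}}\qquad
\rl{\vee}{\sq,\{\Gamma,A_i\}^{\bx}}{\sq,\{\Gamma,A_0\vee A_1\}^{\bx}}\\[1ex]
\rl{\mathsf{inst}}{\sq,\{\Gamma[t/y]\}^{\bx}}{\sq,\{\Gamma\}^{\bx,y}}\qquad
\rl{\exists}{\sq,\{\Gamma,A(z)\}^{\bx,z}}{\sq,\{\Gamma,\exists yA(y)\}^{\bx}}\qquad
\rl{\forall}{\sq,\{\Gamma,A(f(\bx))\}^{\bx}}{\sq,\{\Gamma,\forall yA(y)\}^{\bx}}\\[1ex]
\rl{\TC}{\sq,\{\Gamma,B(s,t)\}^{\bx},\{\Gamma,B(s,z),\TC(B)(z,t)\}^{\bx,z}}{\sq,\{\Gamma,\TC(B)(s,t)\}^{\bx}}\\[1ex]
\rl{\coTC}{\sq,\{\Gamma,B(s,t),B(s,f(\bx))\}^{\bx},\{\Gamma,B(s,t),\coTC(B)(f(\bx),t)\}^{\bx}}{\sq,\{\Gamma,\coTC(B)(s,t)\}^{\bx}}\\[1ex]
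\rl{=}{\sq,\{\Gamma\}^{\bx}}{\sq,\{\Gamma,t=t\}^{\bx}}\qquad
\rl{\neq}{\sq,\{\Gamma,\Delta(s)\}^{\bx}}{\sq,\{\Gamma,s\neq t\}^{\bx},\{\Delta(t)\}^{\bx}}
\end{gather*}
\caption{The system $\HTC_=$; omitting the last line gives $\HTC$. Here $z$ and $f$ are fresh. In $\mathsf{id}$ the formula $A$ is closed. In $\cup$ we require $\fv(\Delta)\cap\bx=\fv(\Gamma)\cap\vec y=\varnothing$. A substitution $\sigma$ maps constants to closed terms and renames other function symbols.}
\label{fig:rules}
\end{figure}

The rules are in Fig.~\ref{fig:rules}. Since we work with sets, a principal cedent or formula may be retained in a premiss.

\begin{definition}[Ancestry and proofs]
A side cedent of a premiss is an \emph{immediate ancestor} of its copy, or $\sigma$-image, in the conclusion. A displayed cedent of a premiss is an immediate ancestor of the first displayed cedent of the conclusion. Within such a pair of cedents, context formulas are immediate ancestors of the corresponding formulas below. The other formulas, including $\Delta(s)$ in the $\neq$ rule, are immediate ancestors of the principal formula. \emph{Hypertraces} and \emph{traces} are maximal ancestry paths of cedents and of formulas, respectively.

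An infinite trace \emph{progresses} if it eventually consists of $\coTC$-formulas, and infinitely often passes from the principal formula of a $\coTC$ step to $\coTC(B)(f(\bx),t)$. An infinite hypertrace progresses if all infinite traces along it do. A \emph{cyclic proof} is a derivation tree that is \emph{regular}, i.e.\ has finitely many distinct subtrees, and has a progressing hypertrace on every infinite branch. `Provable' always means having a cyclic proof.
\end{definition}

\begin{theorem}[{\cite[Thms.~5.1, 6.1, 7.1, 7.3]{DG}}]\label{thm:dg}
Hypersequents provable in $\HTC$ or $\HTC_=$ are valid. If $A$ is a valid formula of $\PDL^+$, or of $\PDL^+$ with tests, then $A(c)$ is provable in $\HTC$ or $\HTC_=$, respectively.
\end{theorem}

As observed in \cite{DG}, the one-sided sequent rules for closed formulas are derivable. These are the axiom $\sq,A,\bar A$, the usual rules for $\wedge,\vee,\exists,\forall$, and, with $e$ a fresh \emph{eigenvariable}:
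\begin{gather}
\frac{\sq,B(s,t)}{\sq,\TC(B)(s,t)}\qquad\qquad
\frac{\sq,B(s,r)\qquad\sq,\TC(B)(r,t)}{\sq,\TC(B)(s,t)}\label{eq:tc}\\[1ex]
\frac{\sq,B(s,t)\qquad\sq,B(s,e),\coTC(B)(e,t)}{\sq,\coTC(B)(s,t)}\label{eq:cotc}
\end{gather}
Rule \eqref{eq:cotc} consists of a $\coTC$ step, two $\cup$ steps splitting off $B(s,t)$, and weakenings.

\subsection{Cyclic derivations with open leaves}

This subsection applies to $\HTC$ and $\HTC_=$, with or without cuts. A \emph{thread} is a hypertrace that eventually follows one closed $\coTC$-formula, either as a side cedent or from conclusion to right premiss of \eqref{eq:cotc}, and does the latter infinitely often. All infinite traces along a thread eventually follow that formula, so threads progress.

\begin{definition}[Reduction]
Let $C$ be a finite set of constants and $\Ls$ a set of hypersequents. We write $\sq\red_C\Ls$ if $\sq$ has a regular derivation in which every leaf is provable or in $\Ls$, no eigenvariable is in $C$, every substitution fixes $C$ pointwise, and every infinite branch has a thread.
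\end{definition}

A reduction over $C$ is also one over any subset of $C$. Reductions compose, since they have finitely many distinct leaves. If $\sq\red_C\varnothing$ then $\sq$ is provable. Finally, any cedents whose function symbols lie in $C$ may be added to every line of a reduction over $C$. We use these facts without comment.

\begin{lemma}[Loops]\label{lem:loop}
Let $d\in C$, and let $B(x,y)$ have no further free variables and no function symbols outside $C$. Let $\Ss$ be a set of pairs $(\sq,e)$, with $e$ a constant, that is finite up to permutations of the constants outside $C$. Suppose that for each $(\sq,e)\in\Ss$ there is a constant $e'\notin C\cup\{e\}$, not occurring in $\sq$, with
\[
\text{\rm(a)}\quad \sq,B(e,d)\red_C\Ls\qquad\qquad
\text{\rm(b)}\quad \sq,B(e,e')\red_{C\cup\{e'\}}\{\sq':(\sq',e')\in\Ss\}.
\]
Then $\sq,\coTC(B)(e,d)\red_C\Ls$ for all $(\sq,e)\in\Ss$.
\end{lemma}

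\begin{proof}
Choose finitely many representatives in $\Ss$. The hypersequent for any pair follows from that for its representative by a substitution fixing $C$. For each representative apply \eqref{eq:cotc}. Use (a) on the left, and use (b) with the extra cedent $\coTC(B)(e',d)$ on the right. Link each open leaf $\sq',\coTC(B)(e',d)$ of (b) to its representative. The result is regular. An infinite branch either remains in one of the given reductions, or passes infinitely many of the new steps \eqref{eq:cotc}, in which case the displayed $\coTC$-formulas form a thread.
\end{proof}

\section{Interlude: two obstacles to cut-free completeness}

We first show what cannot be expected of the cut-free system. Let
\begin{align*}
A_1&:=\bar p\vee[a^+]\dia{\beta_1^+}p, &\beta_1&:=a^-,\\
A_2&:=[a^+\cap\varepsilon]\bar p\vee\dia{\beta_2^+}p, &\beta_2&:=a\cap(a;(a^+\cap\varepsilon)).
\end{align*}
The formula $A_1$ is valid because paths can be reversed. The program $\beta_2$ denotes the $a$-edges whose target lies on an $a$-cycle. Every edge of an $a$-cycle is of this kind, so $A_2$ is valid too.

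\begin{theorem}[Incompleteness]\label{thm:incomplete}
Neither $A_1(c)$ nor $A_2(c)$ is provable in $\HTC_=$.
\end{theorem}

Suppose that $A_j(c)$ has a cyclic proof, and put $\beta:=\beta_j$. By regularity, some $N\geq1$ bounds the number of function symbols in each hypersequent and the size of each annotation. Since the proof may retain its conclusion throughout, we cannot hope to find an invalid line in it. We shall instead find a branch that does not progress.

\subsection{An adversarial model that forgets}

Let $n:=2N+2$. The \emph{nodes} are the sequences of natural numbers of length at most $n$, viewed as a tree with root $o$. The structure $\M$ consists of the nodes, an isolated element $*$, and an element $o'$. For $j=1$ the element $o'$ is new, and for $j=2$ we set $o':=o$. There are $a$-edges from each node to its children and from each leaf to $o'$. Only $o$ satisfies $p$.

Along any branch $\sq_0,\sq_1,\dots$ we interpret each function symbol of $\sq_i$ as a constant function, starting with $c\mapsto o$. So every term other than a variable has a fixed \emph{value}; we call such terms \emph{rigid}. Symbols keep their values going up, except as follows.
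\begin{itemize}
\item At a substitution step, a symbol takes the value of its image.
\item The fresh symbol of a $\forall$ step takes the value $o'$.
\item At a $\coTC$ step on $\coTC(\bar a)(s,t)$, if $s$ denotes a non-leaf node, the fresh symbol takes as value a child of that node that has never been a value before.
\item Any other new symbol takes the value $*$.
\end{itemize}
At stage $i$, a node is \emph{used} if it has been a value at some stage $\leq i$. It is \emph{lost} if it is used, differs from $o$, and is not the value of a symbol of $\sq_i$. Let $\M_i$ be $\M$ without the lost nodes. Lost nodes stay lost, so $\M_{i+1}\subseteq\M_i$. The used nodes form a finite set closed under parents. Hence:
\begin{itemize}
\item[(M1)] Every node of $\M_i$ has a nonempty path to $o'$ in $\M_i$, through unused nodes.
\item[(M2)] If $w$ is used and has depth $>N$, then neither $w$ nor any descendant of $w$ is reachable from $o$ in $\M_i$. Indeed, one of the nodes at depths $1,\dots,N+1$ on the way to $w$ is lost.
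\end{itemize}

A \emph{link from $t$ to $t'$} is, for $j=1$, the atom $a(t',t)$. For $j=2$ it is the atom $a(t,t')$, or a conjunction with this atom as left conjunct. Thus $\beta(t,t')$ is a link.

\begin{lemma}[Shape]\label{lem:shape}
Each $\sq_i$ has the following properties.
\begin{enumerate}
\item Each $\forall$-subformula is the translation of the box in $A_j$, with rigid terms of value $o$ in place of $c$. Outside these subformulas: the arguments of $\bar a$-literals, $\coTC$-formulas and inequations are rigid; the second argument of a $\coTC$-formula has value $o'$; both sides of an inequation have value $o$; and $s$ is rigid whenever $\TC(\beta)(s,t)$ occurs as a proper subformula.
\item A cedent with a member $\TC(\beta)(s,t)$ contains a chain of links through terms $t_0,\dots,t_k=s$, where $k\geq 0$, the term $t_0$ is rigid, and $t_1,\dots,t_k$ are distinct variables. In particular $k\leq N$.
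\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $i$, ignoring the bound literal in the operator $\coTC(\bar a)$. The rules $\sigma$, $\mathsf{inst}$ and $\neq$ replace rigid terms by rigid terms of the same value. With the choice of values above, this gives 1.

For 2, a formula $\TC(\beta)(s,t)$ that is newly exposed has $k=0$. A $\TC$ step on it lengthens the chain by $\beta(s,z)$, and a $\wedge$ step on a link leaves a link. The links of a chain are not closed, so $\mathsf{id}$ does not remove them. They are connected to each other and to $\TC(\beta)(s,t)$ by shared variables, so $\cup$ does not separate them. After $\mathsf{inst}$, start the chain at its last rigid term and cut out repetitions. The other rules change at most $t_0$.
\end{proof}

\subsection{Constructing a false branch}

For $j=1$, let $X$ consist of $o'$ and the nodes of depth $>N$. For $j=2$, let $X$ consist of the nodes of depth $\leq 2N+1$. \emph{Truth at stage $i$} is truth in $\M_i$, except that $\TC(\beta)(u,o)$ is declared false for all $u\in X$.

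By (M1), a formula $\coTC(\bar a)(s,t)$ as in Lem.~\ref{lem:shape} is false just if $s$ denotes a node. It follows that $B(o')$ is false for every subformula $\forall yB(y)$, and that $A_j(c)$ is false at stage $0$.

\begin{lemma}[False branch]\label{lem:false}
There is an infinite branch on which, for all $i$, every cedent of $\sq_i$ is false at stage $i$.
\end{lemma}

\begin{proof}
Suppose $\sq_i$ is false at stage $i$. Then it does not conclude $\mathsf{init}$. It suffices to find a premiss that is false at stage $i$, since passing to $\M_{i+1}$ preserves falsity: the $\forall$- and $\coTC$-subformulas keep their truth values, and the other connectives are monotone.

For $\mathsf{wk},\sigma,\cup,\wedge,\vee,\mathsf{inst},\exists,=,\neq$, and for $\TC$ steps on an operator other than $\TC(\beta)$, this is ordinary local soundness. In an $\mathsf{id}$ step neither $A$ nor $\bar A$ contains $\TC(\beta)$, since its dual never occurs. So they have opposite truth values, as usual. In a $\forall$ step the new formula is false.

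Consider a $\coTC$ step on $\coTC(\bar a)(s,t)$. If $s$ denotes a non-leaf node, then $\bar a(s,f(\bx))$ and $\coTC(\bar a)(f(\bx),t)$ are false. If $s$ denotes a leaf, then $\bar a(s,t)$ is false. Otherwise the principal formula is true, so no assignment satisfies $\Gamma$. In each case both new cedents are false.

Finally consider a $\TC$ step on $\TC(\beta)(s,t)$, and suppose an assignment satisfies one of the new cedents. It satisfies $\Gamma$, and it satisfies $\TC(\beta)(s,t)$ in the standard sense. As the conclusion is false, $t$ denotes $o$ and $s$ denotes some $u\in X$. Then $\beta(u,o)$ fails, so $\beta(u,z)$ and $\TC(\beta)(z,o)$ hold for some $z\notin X$. The chain of Lem.~\ref{lem:shape} lies in $\Gamma$, so its links are true. Let $w$ be the value of $t_0$.
\begin{itemize}
\item If $j=1$, then $z$ is the parent of $u$, the depth of $u$ is $N+1$, and $u$ is reachable from $o$ in $\M_i$. The chain gives a path of at most $N$ edges from $u$ to $w$. So $w$ is a used node of depth $>N$ reachable from $o$, contradicting (M2).
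\item If $j=2$, then $z$ is a child of $u$, and $u$ has depth $2N+1$. The chain gives a path of at most $N$ edges from $w$ to $u$, so $z$ descends from the used node $w$, of depth $>N$. But $z$ lies on a cycle of $\M_i$, and all cycles contain $o$. This contradicts (M2).\qedhere
\end{itemize}
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Thm.~\ref{thm:incomplete}]
Let $\mathcal H$ be a progressing hypertrace on the branch of Lem.~\ref{lem:false}. Call $\bar a$-literals and $\coTC$-formulas \emph{negative}. Immediate ancestors of negative formulas are negative. If every cedent of $\mathcal H$ had a non-negative member, K\"onig's Lemma would give an infinite trace of such formulas, which does not progress. So from some point on the cedents of $\mathcal H$ have only negative members.

The truth value of a negative formula does not depend on the assignment, so each of these cedents has a false member. Immediate ancestors of true negative formulas are true, by the choice of the value $*$. K\"onig's Lemma therefore gives an infinite trace along $\mathcal H$ that is eventually false. It progresses. Each time it does so, the value of its first argument moves from a node to a child, and at other steps this value is unchanged. This is impossible in a tree of depth $n$.
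\end{proof}

\section{Cut-free completeness for $\PDL^+$ with intersection}

The logic $\IPDL$ extends $\PDL^+$ by the programs $\alpha\cap\beta$ and $\alpha\res B$, where
\[(\alpha\res B)(x,y):=\alpha(x,y)\wedge B(y).\]
The latter is an equality-free form of $\alpha;B?$. In this section `provable' refers to $\HTC$, and we establish our first main result.

\begin{theorem}[Completeness for $\IPDL$]\label{thm:ipdl}
If $A$ is a valid $\IPDL$ formula, then $A(c)$ has a cyclic proof in $\HTC$.
\end{theorem}

Fix $A$. Let $\mathrm{Cl}$ consist of its subformulas, including those inside programs, and their complements. All programs below occur in $\mathrm{Cl}$, or have the form $\alpha\res B$ with $\dia\alpha B\in\mathrm{Cl}$.

\subsection{Queries and states}

A \emph{query} describes a partly executed program:
\[q,r::=c\mid q\cdot\alpha\mid q\res B\mid q\sqcap r.\]
In a structure whose elements are constants, $q$ denotes a set $\den q$. Here $\den c=\{c\}$, the set $\den{q\cdot\alpha}$ is the $\alpha$-image of $\den q$, the set $\den{q\res B}$ consists of the members of $\den q$ satisfying $B$, and $\sqcap$ is intersection. The \emph{heads} of $q$ are the constants occurring in it outside all subqueries $r\cdot\alpha$. A query is \emph{proper} if each subquery has at most one head. Queries with nonempty denotation are proper.

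To each proper query we associate a cedent. Let $s_q$ be the head of $q$ if there is one, and otherwise a new variable, one for each occurrence of $q$. Put
\begin{align*}
\Gamma_c(t)&:=\varnothing,& \Gamma_{q\cdot\alpha}(t)&:=\Gamma_q(s_q)\cup\{\alpha(s_q,t)\},\\
\Gamma_{q\res B}(t)&:=\Gamma_q(t)\cup\{B(t)\},& \Gamma_{q\sqcap r}(t)&:=\Gamma_q(t)\cup\Gamma_r(t).
\end{align*}
The cedent of $q$ is $\Gamma_q(s_q)$, annotated by its free variables. For example, $c\res B$ has the cedent $B(c)$, and $c$ has the empty cedent.

We rewrite subqueries by the \emph{test rule at $c$}, namely $c\res B\to c$, by the \emph{edge rules} $c\cdot a\to d$, and by the \emph{structural rules at $c$}:
\begin{align*}
c\cdot(\alpha;\beta)&\to(c\cdot\alpha)\cdot\beta & c\cdot(\alpha_0\cup\alpha_1)&\to c\cdot\alpha_i & c\cdot(\alpha\cap\beta)&\to(c\cdot\alpha)\sqcap(c\cdot\beta)\\
c\cdot\alpha^+&\to(c\cdot\alpha)\cdot\alpha^+ & c\cdot\alpha^+&\to c\cdot\alpha & c\cdot(\alpha\res B)&\to(c\cdot\alpha)\res B\\
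c\sqcap c&\to c
\end{align*}
Let $P(\gamma)$ consist of $c$ and $c\cdot\gamma$, for all constants $c$, together with the following queries, where operations on sets are elementwise:
\[
\begin{array}{c|c|c|c|c}
\gamma=\alpha;\beta&\gamma=\alpha\cup\beta&\gamma=\alpha\cap\beta&\gamma=\alpha^+&\gamma=\alpha\res B\\\hline
P(\alpha)\cdot\beta,\ P(\beta)&P(\alpha),\ P(\beta)&P(\alpha)\sqcap P(\beta)&P(\alpha),\ P(\alpha)\cdot\alpha^+&P(\alpha)\res B
\end{array}
\]
By induction on $\gamma$, the set $P(\gamma)$ is closed under rewriting and has finitely many members over any finite set of constants.

\begin{definition}[States]
A \emph{state} is a finite set of proper queries, each of which is a constant, or is $c\res B$ with $B\in\mathrm{Cl}$, or lies in $P(\alpha\res B)$ with $\dia\alpha B\in\mathrm{Cl}$. A state also stands for the hypersequent of its cedents. A state $\tq$ is \emph{settled at $e$} if:
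\begin{enumerate}
\item it is closed under the structural rules at $e$;
\item if $q\in\tq$ rewrites to $q'$ by $e\res B\to e$, then $q'\in\tq$ or $e\res B\in\tq$;
\item if it contains $e\res(B\vee B')$ then it contains both $e\res B$ and $e\res B'$; if it contains $e\res(B\wedge B')$ then it contains one of them; and if it contains $e\res\dia\alpha B$ then it contains $e\cdot(\alpha\res B)$.
\end{enumerate}
\end{definition}

There are finitely many states over a finite set of constants. We act on states by four kinds of \emph{instruction}.
\begin{itemize}
\item $\edge a(c,d)$: close the state under those applications of $c\cdot a\to d$ that give proper queries.
\item $\deny B(d)$: add $d\res B$.
\item $\settle e$: pass to an \emph{unprovable} superset that is a state settled at $e$, with the same constants.
\item $\drop e$: remove all queries containing $e$.
\end{itemize}
The instruction $\settle e$ may have several outcomes, or none. Note that $\drop e$ is a weakening.

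\begin{lemma}[Single instructions]\label{lem:instr}
Over any $C$, a state $\sq$ reduces to the set of outcomes of $\settle e$, and $\sq,\bar a(c,d)$ reduces to the outcome of $\edge a(c,d)$.
\end{lemma}

\begin{proof}
Add the required queries one at a time, retaining all cedents. This terminates by finiteness. An occurrence of $e\cdot\gamma$ contributes a formula $\gamma(e,t)$ to the cedent. So the structural rules are realised by $\exists$ and $\wedge$ for composition, by $\vee$ for union, by $\wedge$ for $\cap$ and $\res$, and by $\TC$ for iteration. The rule $e\sqcap e\to e$ leaves the cedent unchanged. An occurrence of $e\res B$ contributes the closed formula $B(e)$, and splitting it off by $\cup$ gives the two alternatives of clause 2. Clause 3 uses the derived rules for $\vee,\wedge$ and the $\exists$ rule of Fig.~\ref{fig:rules}. Each leaf is then provable or an outcome of $\settle e$.

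An occurrence of $c\cdot a$ contributes $a(c,t)$. If rewriting it to $d$ gives a proper query, then $t$ is $d$ or a variable. Instantiate $t$ by $d$ if necessary, and remove $a(c,d)$ by $\mathsf{id}$. This gives the cedent of the new query. At the end, weaken $\bar a(c,d)$.
\end{proof}

\subsection{Executing programs}

A schedule lists the edges of a witness for $\alpha(c,d)$ in topological order.

\begin{definition}[Schedules]
For $c\neq d$, the \emph{schedules for $\gamma(c,d)$} are the following sequences of instructions.
\begin{itemize}
\item For $a$: the single instruction $\edge a(c,d)$.
\item For $\alpha\cup\beta$: a schedule for $\alpha(c,d)$ or one for $\beta(c,d)$.
\item For $\alpha\cap\beta$: a schedule for $\alpha(c,d)$ followed by one for $\beta(c,d)$.
\item For $\alpha\res B$: the instruction $\deny\bar B(d)$ followed by a schedule for $\alpha(c,d)$.
\item For $\alpha;\beta$: a sequence $w,\settle e,w',\drop e$, where $w$ and $w'$ are schedules for $\alpha(c,e)$ and $\beta(e,d)$.
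\item For $\alpha^+$: a sequence
\[w_0,\ \settle e_1,w_1,\drop e_1,\ \dots,\ \settle e_k,w_k,\drop e_k,\]
where $k\geq0$, $e_0=c$, $e_{k+1}=d$, and $w_i$ is a schedule for $\alpha(e_i,e_{i+1})$.
\end{itemize}
The \emph{auxiliary} constants introduced anywhere in a schedule must be distinct from each other and from $c,d$.
\end{definition}

\begin{lemma}[Execution]\label{lem:exec}
Let $\sq$ be a state over $C$, and let $c,d\in C$ be distinct. Then $\sq,\bar\gamma(c,d)\red_C\Ls$, where $\Ls$ is the set of outcomes, from $\sq$, of schedules for $\gamma(c,d)$ with auxiliary constants outside $C$.
\end{lemma}

\begin{proof}
Auxiliary constants are all dropped. So the outcomes are states over $C$, and auxiliary constants may be renamed apart when schedules are concatenated. We use induction on $\gamma$, for all $C$ at once.

The atomic case is Lem.~\ref{lem:instr}. For $\alpha\cup\beta$, the formula $\bar\gamma(c,d)$ is a conjunction, and we use the induction hypothesis in both premisses. For $\alpha\cap\beta$ it splits into the cedents $\bar\alpha(c,d),\bar\beta(c,d)$, which we treat in turn. For $\alpha\res B$ it splits into $\bar B(d),\bar\alpha(c,d)$. For $\alpha;\beta$ we obtain $\bar\alpha(c,e),\bar\beta(e,d)$ with $e\notin C$. Working over $C\cup\{e\}$, we treat $\alpha$, settle $e$, treat $\beta$, and drop $e$.

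For $\alpha^+$ apply Lem.~\ref{lem:loop} with $B=\bar\alpha$. Let $\Ss$ consist of $(\sq,c)$ and all pairs $(\tq,e_i)$ where $\tq$ is an outcome of an initial part $w_0,\dots,\settle e_i$ of a schedule as above. Such a $\tq$ is a state over $C\cup\{e_i\}$, so $\Ss$ is finite up to permutation. Let $(\tq,e)\in\Ss$. For (a), use the induction hypothesis for $\alpha(e,d)$, then drop $e$ unless $e=c$. For (b), use it for $\alpha(e,e')$, drop $e$ unless $e=c$, and settle $e'$.
\end{proof}

\subsection{Constructing a countermodel}

Suppose that $A(c)$ is unprovable. We define a set of constants called \emph{worlds}. Each world $e$ has a \emph{history} $h(e)$, which is a sequence of instructions ending in $\settle e$, with a fixed execution starting from $\{c\res A\}$. We write $\tq_e$ for its final state and put $L(e):=\{B:e\res B\in\tq_e\}$.

The first world is $c$, with history $\settle c$. This has an outcome by Lem.~\ref{lem:instr}. Now let $e$ be a world and $[\beta]B\in L(e)$. For a new constant $d$, the hypersequent $\tq_e,B(d),\bar\beta(e,d)$ is unprovable, because $\tq_e$ is. By Lems.~\ref{lem:instr} and~\ref{lem:exec}, some sequence
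\begin{equation}\label{eq:block}
\deny B(d),\ w,\ \settle d
\end{equation}
can be executed from $\tq_e$, where $w$ is a schedule for $\beta(e,d)$. Fix one execution, with $d$ and the auxiliary constants new to the whole construction. Each constant $u$ settled in \eqref{eq:block} becomes a world. Its history is $h(e)$ followed by the part of \eqref{eq:block} up to $\settle u$. We repeat this for all worlds and all their box formulas.

Let $\M$ be the structure on the worlds in which $a(u,v)$ holds if $\edge a(u,v)$ occurs in some history, and $p(u)$ holds if $\bar p\in L(u)$. The definition of schedules gives:
\begin{itemize}
\item[(H1)] If $a(u,v)$ holds, then $h(u)$ is a prefix of $h(v)$ and $\edge a(u,v)$ occurs in $h(v)$. In any history, this instruction occurs only after $\settle u$ and never after $\settle v$.
\item[(H2)] In any history, $\drop u$ occurs only after $\settle u$, and no later instruction mentions $u$.
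\item[(H3)] If $\deny B(u)$ occurs in some history, then it occurs in $h(u)$, and so $B\in L(u)$.
\end{itemize}

The next lemma shows that dropping constants loses no information that we need.

\begin{lemma}[Sweeping a history]\label{lem:sweep}
Let $\dia\alpha B\in L(e)$. Suppose that every proper subformula $B'$ of $\dia\alpha B$ is false at each world $u$ with $B'\in L(u)$. Then $\dia\alpha B$ is false at $e$.
\end{lemma}

\begin{proof}
We have $q_0:=e\cdot(\alpha\res B)\in\tq_e$. Suppose that $v\in\den{q_0}$. Programs contain neither identity nor converse. So, apart from the evaluation of tests, a witness for $\gamma(x,y)$ is a nonempty union of nonempty paths from $x$ to $y$. By (H1), $h(e)$ is a prefix of $h(v)$, and every edge on a path from $e$ to $v$ occurs in $h(v)$ after $\settle e$.

For a position $i$ in $h(v)$, let $\den q_i$ be the denotation of $q$ when programs may only use edges occurring in $h(v)$ after $i$. Tests are still evaluated in $\M$. Call $q$ \emph{quiet} if no structural or test rule applies to it at a constant settled so far. We claim that, from just after $\settle e$ onwards,
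\begin{equation}\label{eq:inv}
\text{the current state contains a quiet }q\in P(\alpha\res B)\text{ with }v\in\den q_i.
\end{equation}
Call a query \emph{flat} if it has no subquery $r\cdot\gamma$. If $q$ is as in \eqref{eq:inv} and $u$ is settled, then any flat subquery of $q$ containing $u$ is $u$ itself. Indeed, its denotation is nonempty, so all its constants are $u$, and it contains neither $u\sqcap u$ nor $u\res B'$.

\smallskip\noindent$\triangleright$ \emph{Case $\settle u$.} This case also starts the induction, with $u=e$ and $q=q_0$. First apply $u\sqcap u\to u$ and $u\res B'\to u$ as long as possible. In the latter case $B'$ is true at $u$, as the denotation is nonempty. So $B'\notin L(u)$, and the result stays in $\tq_u$. Then apply the other structural rules at $u$. Denotations distribute over unions in each argument, so for $\cup$ and ${}^+$ one of the two choices keeps $v$ in the denotation. These steps decrease the total size of the programs $\gamma$ in subqueries $u\cdot\gamma$, and create no flat subqueries other than $u$. They therefore end with no rule applicable at $u$. No rule has become applicable at another constant.

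\smallskip\noindent$\triangleright$ \emph{Case $\edge a(u,u')$.} By (H1), $u$ is settled, $u'$ is not, and no remaining edge enters $u$. Fix a witness for $v\in\den q_i$, and consider an occurrence $r\cdot\gamma$ whose $\gamma$-step uses this edge. That step must start at $u$. As no edge enters $u$, the query $r$ is flat, and so $r=u$. As $q$ is quiet, $\gamma$ is atomic, so the step is exactly this edge. Replace all these occurrences of $u\cdot a$ by $u'$. The new query has a witness for $v$ that avoids the edge. Hence it is proper, and it lies in the next state. It is quiet because $u'$ is not settled.

\smallskip\noindent$\triangleright$ \emph{Case $\drop u$.} By (H2), $u$ is settled and no remaining edge meets $u$. We have $q\neq u$, since $v$ is settled last. So an occurrence of $u$ in $q$ would lie in a subquery $u\cdot\gamma$, or be joined by $\sqcap$ to a query that is not flat. The first needs an edge leaving $u$, and the second an edge entering $u$. Thus $u$ does not occur in $q$, and $q$ survives.

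\smallskip
A $\mathsf{deny}$ instruction removes nothing, so \eqref{eq:inv} is proved. At the end of $h(v)$ no edges remain, so $q$ is flat, and hence $q=v$. Then $\tq_v$ contains the empty cedent and is provable, a contradiction.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Thm.~\ref{thm:ipdl}]
Suppose $A(c)$ is unprovable, and construct $\M$ as above. We show by induction on size that every formula in $L(e)$ is false at $e$. For literals, note that $p,\bar p$ are not both in $L(e)$, since $\tq_e$ is unprovable. The Boolean cases hold as $\tq_e$ is settled at $e$. The diamond case is Lem.~\ref{lem:sweep}.

For $[\beta]B$, consider the chosen sequence \eqref{eq:block}. Its edges are in $\M$, and every formula that it denies is false, by (H3) and the induction hypothesis. An induction on schedules then gives $\M\models\beta(e,d)$, while $B$ is false at $d$.

Since $A\in L(c)$, the formula $A$ is not valid.
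\end{proof}

\section{Extension by analytic cuts and completeness for guarded negation}

In this section the only terms are variables and constants. Following \cite{BCS,FFN}, the \emph{guarded negation} (GN) formulas of TCL are given by
\[
E::=g\mid E\wedge E\mid E\vee E\mid\exists xE\mid\TC(\lambda x,y.E)(s,t)\mid g\wedge\bar E\mid\bar E .
\]
Here $g$ is an atom. We require $\fv(E)\subseteq\{x,y\}$ under $\TC$, and $\fv(E)\subseteq\fv(g)$ in $g\wedge\bar E$, and $|\fv(E)|\leq1$ in $\bar E$. Formulas of the last two kinds are called \emph{negations}. Constants may occur anywhere. Omitting $g\wedge\bar E$ gives UNTC over our vocabulary. For ICPDL formulas $A$ and programs $\alpha,\beta$, both $A(c)$ and $\bar\alpha(c,d)\vee\beta(c,d)$ are GN sentences.

Fix a GN sentence $A$ and a parse of it. Let $\Phi$ consist of the GN formulas in this parse, the formula $x=y$, and the formulas $p(x)$, $a(x,y)$, $\TC(E)(x,y)$ for the symbols and operators of the parse. An \emph{analytic cut} is a step
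\[
\frac{\sq,F(\vec c)\qquad\sq,\bar F(\vec c)}{\sq}
\]
where $F\in\Phi$ and the constants $\vec c$ replace its free variables. Let $\mathbf K_A$ consist of the unsatisfiable cedents $\{F,\bar F\}^{\bx}$ for $F\in\Phi$, where the constants of $F$ are first replaced by new variables and $\bx$ lists all free variables. Our second main result is the following.

\begin{theorem}[Completeness for guarded negation]\label{thm:gn}
The following are equivalent.
\begin{enumerate}
\item $\models A$.
\item $A$ has a cyclic proof in $\HTC_=$ with analytic cuts.
\item The hypersequent $A,\mathbf K_A$ has a cut-free cyclic proof in $\HTC_=$.
\end{enumerate}
\end{theorem}

The work lies in showing that 1 implies 2. Until then, reductions may use analytic cuts. Let $C_0$ be a nonempty finite set of constants including those of $A$, and let $k\geq2$ bound the number of free variables of the members of $\Phi$.

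\subsection{Pseudo-models and amalgamation}

Let $\Sigma$ be the finite signature consisting of $C_0$, the predicate and relation symbols of $A$, a new relation symbol for each $\exists xE\in\Phi$, and a new binary symbol $R_E$ for each operator $\TC(E)$. For $F\in\Phi$, define a quantifier-free $\Sigma$-formula $F^\circ$ as follows. The formula $(\exists xE)^\circ$ is its symbol applied to its free variables, and $\TC(E)(s,t)^\circ:=R_E(s,t)$. Atoms are unchanged, ${}^\circ$ commutes with $\wedge$ and $\vee$, and $\bar E$ becomes $\neg E^\circ$.

\begin{definition}[Pseudo-models]
A \emph{pseudo-model} is a $\Sigma$-structure satisfying the universal closures of
\begin{equation}\label{eq:ax}
E^\circ\to(\exists xE)^\circ,\qquad E^\circ(x,y)\to R_E(x,y),\qquad R_E(x,y)\wedge R_E(y,z)\to R_E(x,z)
\end{equation}
for all the new symbols. It is \emph{generic} if it is existentially closed: an existential formula with parameters from it holds in it whenever it holds in a pseudo-model extending it.
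\end{definition}

The axioms are universal. So substructures of pseudo-models are pseudo-models, and every pseudo-model extends to a generic one \cite[Sec.~8.2]{Hod}.

Write $(\M,\vec a)\leq_0(\M',\vec a')$ if the two tuples satisfy the same quantifier-free formulas. Write $(\M,\vec a)\leq_{r+1}(\M',\vec a')$ if for each $u\in\M$ there is $u'\in\M'$ with $(\M,\vec au)\leq_r(\M',\vec a'u')$. These relations persist when $r$ is decreased or coordinates are omitted.

Let $\chi^0_{\M,\vec a}$ be the quantifier-free type of $\vec a$, and let $\chi^{r+1}_{\M,\vec a}:=\bigwedge_u\exists x\,\chi^r_{\M,\vec au}$. By induction, for a given $r$ and length of $\vec a$ there are finitely many such formulas up to equivalence, each is equivalent to an existential formula, and $\M'\models\chi^r_{\M,\vec a}(\vec a')$ just if $(\M,\vec a)\leq_r(\M',\vec a')$.

Let $r(F)$ be the nesting depth of $\exists$ and $\TC$ in the parse of $F$, and put $m:=k+\max_{F\in\Phi}r(F)$.

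\begin{lemma}[Amalgamation]\label{lem:amalg}
Let $\M$ be a pseudo-model, let $\M'$ be generic, and let $(\M,\vec a)\leq_m(\M',\vec a')$. Then every existential formula true of $\vec a$ in $\M$ is true of $\vec a'$ in $\M'$.
\end{lemma}

\begin{proof}
We may assume that $\vec a$ includes the values of $C_0$, that $\vec a=\vec a'$, and that $\M$ and $\M'$ share no other elements. It suffices to find a pseudo-model $\N$ having both as substructures.

The domain of $\N$ is the union of the two domains. Each original symbol is interpreted by the union of its two interpretations. The new symbols are interpreted by recursion on $\Phi$. For $\exists xE$, take the union of its two interpretations and add the tuples having an $E^\circ$-witness in $\N$. For $R_E$, take the transitive closure of $R_E^{\M}\cup R_E^{\M'}\cup(E^\circ)^{\N}$. Then $\N$ satisfies \eqref{eq:ax}.

Below, $\vec u$ lies in $\M$, and $\vec u',\vec w$ lie in $\M'$. We abbreviate $(\M,\vec a\vec u)\leq_r(\M',\vec a\vec u')$ to $\vec u\leq_r\vec u'$. For quantifier-free $\theta$ we have:
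\begin{itemize}
\item[($*$)] If $\vec u\vec w$ lies in one of $\M,\M'$ and satisfies $\theta$ there, and $\vec u\leq_0\vec u'$, then $\M'\models\theta(\vec u',\vec w)$.
\end{itemize}
Indeed, in the first case $\vec w$ lies in $\vec a$. In the second case $\vec u$ lies in $\vec a$, so that $\vec u'=\vec u$.

We prove two statements by induction on $F\in\Phi$. The second one finishes the proof.
\begin{itemize}
\item[(i)] For any division of the free variables of $F$ into two lists: if $\N\models F^\circ(\vec u,\vec w)$ and $\vec u\leq_{r(F)}\vec u'$, then $\M'\models F^\circ(\vec u',\vec w)$.
\item[(ii)] On tuples from $\M$, the formula $F^\circ$ has the same value in $\M$ and $\N$. Likewise for $\M'$.
\end{itemize}

\noindent$\triangleright$ \emph{Atoms and negations.} Statement (ii) holds for atoms as $\M,\M'$ agree on $\vec a$, and for negations by induction. A tuple satisfying $F^\circ$ in $\N$ satisfies an atom there or has length at most one. So it lies in $\M$ or in $\M'$, and (i) follows from (ii) and ($*$).

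\smallskip\noindent$\triangleright$ \emph{Conjunctions and disjunctions.} These are immediate.

\smallskip
In the two remaining cases (ii) follows from (i). Truth in $\M$ or $\M'$ implies truth in $\N$ by construction. The converse for $\M'$ is (i) with $\vec u$ empty. If $\N\models F^\circ(\vec u)$, the choice of $m$ gives some $\vec u'$ with $\vec u\leq_{r(F)}\vec u'$. Then $\M'\models F^\circ(\vec u')$ by (i), and so $\M\models F^\circ(\vec u)$.

\smallskip\noindent$\triangleright$ \emph{Case $F=\exists xE$.} If $F^\circ(\vec u,\vec w)$ is inherited from $\M$ or $\M'$, use ($*$). Otherwise there is a witness $v$ in $\N$. If $v\in\M'$, append it to $\vec w$. If not, choose $v'$ with $\vec uv\leq_{r(E)}\vec u'v'$. Either way, (i) for $E$ and \eqref{eq:ax} give the claim.

\smallskip\noindent$\triangleright$ \emph{Case $F=\TC(E)(s,t)$.} Take a nonempty path from $s$ to $t$ with steps in $R_E^{\M}\cup R_E^{\M'}\cup(E^\circ)^{\N}$. Call an end of the path \emph{left} if the corresponding argument is a variable assigned in $\vec u$. Call an inner vertex left if it lies in $\M$. Any step with both ends in $\M$ belongs to $R_E^{\M}$, by (ii) for $E$, by \eqref{eq:ax}, and by agreement on $\vec a$. As $R_E^{\M}$ is transitive, we may shorten the path until each maximal block of consecutive left vertices has length at most two.

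Replace each block $\vec b$ by a tuple $\vec b'$ in $\M'$ with $\vec b\leq_{r(E)}\vec b'$, so that left ends of the path are moved according to $\vec u\mapsto\vec u'$. For a block containing an end this is possible since $\vec u\leq_{r(E)+1}\vec u'$. For other blocks it is possible since $m\geq r(E)+2$. Each step meets at most one block. So its image is in $R_E^{\M'}$, either by ($*$), or by (i) for $E$ and \eqref{eq:ax}. Transitivity of $R_E^{\M'}$ gives $\M'\models F^\circ(\vec u',\vec w)$.
\end{proof}

A property of $\ell$-tuples in generic pseudo-models is \emph{open} if a single, possibly infinite, disjunction of existential formulas defines it in all of them. Open properties are closed under finite conjunction, arbitrary disjunction and $\exists$.

\begin{corollary}[Finiteness]\label{cor:finite}
For each $\ell$ there are only finitely many open properties of $\ell$-tuples.
\end{corollary}

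\begin{proof}
By Lem.~\ref{lem:amalg}, an open property is the disjunction of the formulas $\chi^m_{\M,\vec a}$, over the generic $\M$ and the tuples $\vec a$ that have it.
\end{proof}

\subsection{Extracting a standard model}

A pseudo-model may assert an existential or $\TC$-formula without having a witness for it. We measure the depth to which witnesses exist.

\begin{definition}[Good tuples]
Work in a generic pseudo-model. Let $[\vec u]$ consist of the entries of $\vec u$ and the values of $C_0$. Every tuple is \emph{$0$-good}. Given the $n$-good tuples, define relations $F^n$ for $F\in\Phi$:
\begin{itemize}
\item for an atom or a negation, $F^n(\vec u)$ holds if $F^\circ(\vec u)$ holds and $\vec u$ is $n$-good;
\item $(E\wedge E')^n:=E^n\wedge E'^n$ and $(E\vee E')^n:=E^n\vee E'^n$;
\item $(\exists xE)^n(\vec u)$ holds if $E^n(\vec u,v)$ holds for some $n$-good $v$;
\item $\TC(E)^n$ is the transitive closure of $\{(u,v):E^n(u,v)\text{ and }v\text{ is $n$-good}\}$.
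\end{itemize}
A tuple $\vec u$ is \emph{$(n+1)$-good} if $F^\circ(\vec w)$ implies $F^n(\vec w)$, for all $F\in\Phi$ and all $\vec w$ from $[\vec u]$.
\end{definition}

By induction, these properties are open and decrease as $n$ grows. If $\vec u$ is $n$-good, then so is every tuple from $[\vec u]$. By Cor.~\ref{cor:finite} there is a number $n_0$ such that, in all generic pseudo-models, every $n_0$-good tuple of length at most $k$ is $(n_0+1)$-good.

\begin{lemma}[Countermodel]\label{lem:model}
Suppose that in some generic $\M$ the empty tuple is $n_0$-good and $A^\circ$ is false. Then $A$ is not valid.
\end{lemma}

\begin{proof}
Write $n$ for $n_0$ and `good' for `$n$-good'. Let $\M^*$ be the ordinary structure on the good elements, which include the values of $C_0$. Predicates are as in $\M$, and $a(u,v)$ holds if it holds in $\M$ and $(u,v)$ is good. We show, for $F\in\Phi$ and $\vec u$ in $\M^*$, that
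\[
F^n(\vec u)\ \Longrightarrow\ \M^*\models F(\vec u)\ \Longrightarrow\ F^\circ(\vec u).
\]
For an atom, the first two conditions are equivalent by construction. The cases $\wedge,\vee,\exists,\TC$ follow from the induction hypothesis, using \eqref{eq:ax} for the second implication.

Let $F$ be $g\wedge\bar E$ or $\bar E$. If $F^n(\vec u)$ holds, then the guard, if present, holds in $\M^*$. Also $E^\circ(\vec u)$ fails, so $\M^*\not\models E(\vec u)$ by induction. Thus $\M^*\models F(\vec u)$.

Now suppose $\M^*\models F(\vec u)$. Then $\vec u$ is good, as it satisfies an atom in $\M^*$ or has length at most one. So it is $(n+1)$-good. By induction $E^n(\vec u)$ fails, and therefore $E^\circ(\vec u)$ fails. The guard holds in $\M$, so $F^\circ(\vec u)$ holds.

Taking $F=A$ gives $\M^*\not\models A$.
\end{proof}

\subsection{Diagrams and forcing}

\begin{definition}[Diagrams]
A \emph{diagram} $\D$ on a finite set of constants $C\supseteq C_0$ is a pseudo-model with an interpretation of $C$ that names all its elements, taken up to isomorphism. It also stands for the hypersequent which contains, for each $F\in\Phi$ and $\vec c$ from $C$, the formula $\bar F(\vec c)$ if $\D\models F^\circ(\vec c)$, and the formula $F(\vec c)$ otherwise.

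A \emph{restriction} of $\D$ is the substructure named by a smaller set of constants, and $\D$ is then an \emph{extension} of it. We say that $\D$ \emph{forces} a property of $\vec c$ if the property holds in every generic pseudo-model into which $\D$ embeds.
\end{definition}

There are finitely many diagrams on a given $C$. Restriction is an instance of weakening, and forcing is inherited by extensions. The next lemma is the source of regularity.

\begin{lemma}[Shrinking]\label{lem:shrink}
For finite $C\supseteq C_0$ there is a bound, depending only on $|C|$, with the following property. Every diagram $\D$ on a superset of $C$ has a restriction to at most that many constants, including $C$, which forces the same open properties of tuples from $C$.
\end{lemma}

\begin{proof}
Let $\vec c$ list $C$. Keep $C$ and names for the witnesses of a prenex form of $\chi^m_{\D,\vec c}$. Their number is bounded, as there are finitely many such formulas. If the restriction embeds in a generic $\M'$, then $(\D,\vec c)\leq_m(\M',\vec c)$. Apply Lem.~\ref{lem:amalg} to the existential formula describing all of $\D$ over $\vec c$. It shows that $\D$ embeds in $\M'$ with the same values for $\vec c$.
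\end{proof}

\begin{lemma}[Deciding]\label{lem:decide}
Let $\D$ be a diagram on a subset of a finite set $C$, let $F\in\Phi$, and let $\vec c$ be from $C$. Then $\D,\bar F(\vec c)$ reduces over $C$ to the set of extensions of $\D$ to $C$ that satisfy $F^\circ(\vec c)$. Likewise, $A$ reduces over $C_0$ to the set of diagrams on $C_0$ in which $A^\circ$ is false.
\end{lemma}

\begin{proof}
Cut on $G(\vec d)$ for all $G\in\Phi$ and all $\vec d$ from $C$, taking $C=C_0$ for the second statement. Each leaf assigns a truth value to each pair $(G,\vec d)$. Consider the following conditions:
\begin{itemize}
\item the values agree with those prescribed by the conclusion, and identical closed formulas have the same value;
\item equality is reflexive and symmetric, and all values respect it;
\item the values respect the Boolean connectives and the axioms \eqref{eq:ax}.
\end{itemize}
If all of them hold, the quotient of $C$ by equality is a diagram of the required kind, and the leaf is its hypersequent. Otherwise the leaf is provable. For every condition except transitivity of $R_E$, this takes finitely many steps, using the axiom $\sq,G,\bar G$, the two equality rules, the rules for $\wedge,\vee,\exists$, and \eqref{eq:tc}.

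If transitivity fails, the leaf contains $\sq_{d_1},\coTC(\bar E)(d_1,d_2)$, where
\[\sq_e:=\coTC(\bar E)(d_2,d_3),\TC(E)(e,d_3).\]
Apply Lem.~\ref{lem:loop} to all the pairs $(\sq_e,e)$, with $d=d_2$ and $\Ls=\varnothing$. For (a), use the second rule of \eqref{eq:tc} with $r=d_2$; both premisses are axioms. For (b), use it with $r=e'$; one premiss is an axiom and the other weakens to $\sq_{e'}$.
\end{proof}

\begin{lemma}[Realisation]\label{lem:real}
For all $n$, all diagrams $\D$ on $C$, and all $\vec c$ from $C$:
\begin{itemize}
\item[$(G_n)$] $\D$ reduces over $C$ to the set of its extensions that force $\vec c$ to be $n$-good.
\item[$(R_n)$] If $F\in\Phi$ and $\D\models F^\circ(\vec c)$, then $\D$ reduces over $C$ to the set of its extensions that force $F^n(\vec c)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(G_0)$ is trivial. To obtain $(G_{n+1})$, apply $(R_n)$ successively to each of the finitely many $F$ and $\vec w$ from $C$ with $\D\models F^\circ(\vec w)$. It remains to derive $(R_n)$ from $(G_n)$, which we do by induction on $F$.

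For atoms and negations, apply $(G_n)$. For a conjunction treat the conjuncts in turn, and for a disjunction treat a true disjunct. For $\exists xE$, the hypersequent $\D$ contains $\forall x\bar E(\vec c,x)$, so it reduces to $\D,\bar E(\vec c,e)$ with $e$ fresh. Apply Lem.~\ref{lem:decide}, then the induction hypothesis for $E(\vec c,e)$, then $(G_n)$ for $e$.

Finally let $F(\vec c)$ be $\TC(E)(c,d)$, so that $\D$ contains $\coTC(\bar E)(c,d)$. Let $b$ be the bound of Lem.~\ref{lem:shrink} for $|C|+1$ constants. Let $\Ss$ consist of $(\D,c)$ and all pairs $(\D',e)$ such that $\D'$ extends $\D$, has at most $b$ constants including $e$, and forces $\TC(E)^n(c,e)$. This set is finite up to permutations of the constants outside $C$. We check the hypotheses of Lem.~\ref{lem:loop} for $B=\bar E$.

Let $(\D',e)\in\Ss$, and let $t$ be either $d$ or a fresh constant $e'$. To $\D',\bar E(e,t)$ apply Lem.~\ref{lem:decide}, then the induction hypothesis for $E(e,t)$, then $(G_n)$ for $t$. This is a reduction over $C\cup\{t\}$. Its open leaves extend $\D'$, force $E^n(e,t)$, and force $t$ to be $n$-good. So they force $\TC(E)^n(c,t)$. For $t=d$ this is hypothesis (a). For $t=e'$, weaken each leaf to the restriction given by Lem.~\ref{lem:shrink} for $C\cup\{e'\}$. This gives hypothesis (b).
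\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Thm.~\ref{thm:gn}]
Suppose $\models A$. By Lems.~\ref{lem:decide} and~\ref{lem:real}, $A$ reduces to the set of diagrams that falsify $A^\circ$ and force the empty tuple to be $n_0$-good. Every diagram embeds in a generic pseudo-model, so this set is empty by Lem.~\ref{lem:model}. Thus 1 implies 2.

Given a proof as in 2, add $\mathbf K_A$ to every line, weakening it just below $\mathsf{init}$. All steps remain correct, since $\mathbf K_A$ has no function symbols. Replace each cut by $\mathsf{inst}$ steps on a copy of the appropriate cedent $\{F,\bar F\}^{\bx}$, followed by $\cup$. This preserves regularity and progress, so 2 implies 3.

Finally, 3 implies 1 by Thm.~\ref{thm:dg}, as the cedents of $\mathbf K_A$ are unsatisfiable.
\end{proof}

\begin{remark}[Variants]\label{rem:var}
If $A$ is equality-free, we may omit $x=y$ from $\Phi$ and use only diagrams in which distinct constants name distinct elements. The same argument then gives Thm.~\ref{thm:gn} for $\HTC$. Also, the proofs constructed for item 2 use only sequent-style rules and threads. So the Cohen--Rowe calculus, as formulated in \cite{DG} and with identity axioms on arbitrary formulas, is likewise complete for GN sentences once analytic cuts are allowed.
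\end{remark}

\begin{corollary}[Classification]\label{cor:class}
Extend $\PDL^+$ by any selection of tests, intersection and converse. Over the standard translation, cyclic $\HTC_=$ with analytic cuts is complete for the resulting logic. Without cuts, it is complete if and only if the selection contains neither converse nor both tests and intersection. Cut is not admissible for cyclic proofs of $\HTC$ or of $\HTC_=$.
\end{corollary}

\begin{proof}
The first claim is an instance of Thm.~\ref{thm:gn}. For the second, the positive cases are Thms.~\ref{thm:dg} and~\ref{thm:ipdl}, and every other selection contains one of the formulas of Thm.~\ref{thm:incomplete}. Finally, $A_1(c)$ is provable with cut in both systems, by Rem.~\ref{rem:var}, and without cut in neither.
\end{proof}

\section{Conclusions}

We have extended the completeness theorem of Das and Girlando in two ways. Their cut-free system already handles intersection in the identity-free setting, and with analytic cuts it handles all GN sentences. Cuts cannot be dispensed with in the second result, even for $\PDL^+$ with converse. They can, however, be traded for a change of translation, since $\mathbf K_A$ has size polynomial in that of $A$.

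Two questions remain open here. First, our transitive closures have no free parameters. Satisfiability remains decidable when parameters are allowed \cite{BBV}, but the proof of Lem.~\ref{lem:amalg} breaks down, because a path inside $\M$ may depend on a parameter outside $\M$. We do not know whether analytic cuts still suffice. Second, we have not tried to bound the size of the proofs constructed. It would be useful to know whether proof search in this system can match the doubly exponential decision procedure of \cite{FFN}.

\end{document}
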